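# Forming Long-Range Order Faster than Sound during Bose-Einstein Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast off-diagonal long-range order can be created in an isolated Bose gas with controllable couplings. A Mott insulator on a lattice of linear size $L$ in $d\ge2$ dimensions is turned into an almost pure Bose-Einstein condensate in a time proportional to $L^{1/d}$, using bounded tunneling and strong on-site interactions. No protocol is faster by more than logarithmic factors. In three dimensions the coherence length can therefore grow as $t^3$, while freely relaxing gases are observed to order as $t^{1/2}$. If the interactions are bounded as well, the formation time is still sublinear in $L$. The results extend to uncorrelated thermal initial states.

---

In a normal gas, atoms on opposite sides of the container have unrelated phases. In a Bose-Einstein condensate they share one phase, however far apart they are. Condensation must therefore carry a phase across the whole sample, and the time needed for this has been discussed since before condensates were produced [1].

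The order in question is the persistence of the first-order correlation function $G^{(1)}(x,y)=\langle a_x^\dagger a_y\rangle$ at macroscopic distances [2]. Ritter *et al.* [3] followed its formation in a shock-cooled cloud. They found that the coherent region expands at about 0.1 mm/s, and they regarded the speed of sound, five times larger, as the natural limit. Martirosyan *et al.* [4] later observed a stricter limit in a homogeneous gas: the squared coherence length grows at no more than about $3.4\,\hbar/m$, whatever the interaction strength. Explanations of this law have been proposed [5]. Reference [4] asks whether a different preparation, such as melting a Mott insulator, can break it. Experiments of that kind have used ramps of the lattice parameters [6].

For spins with bounded local couplings, the Lieb-Robinson bound makes the ordering time at least linear in the size [7]. This also restricts circuits for Dicke states, the spin analogs of a condensate, unless measurements or long-range gates are used [8]. For lattice bosons, macroscopic particle transport has a finite speed [9], so it does not help to collect all atoms in one place. Information can travel faster, however [10,11]. Kuwahara, Vu, and Saito [11] showed that one bit can be sent a distance $t^d$ along a ladder into which atoms have been gathered, and essentially no farther. Their ladder exchanges no atoms between its rungs, so it creates no long-range order in $G^{(1)}$.

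Here we show that an entire gas can be condensed in a time sublinear in its size, and we find the optimal exponent. The atoms are gathered into dense wires, an idea we take from Ref. [11]. Small superpositions of atom numbers are then sent along the wires and lock the phases of distant regions, in the spirit of matter-wave amplification [12]. The evolution is unitary and conserves the atom number. It involves no measurement and no external phase reference.

We consider the Bose-Hubbard Hamiltonian on the lattice $\{0,\dots,L-1\}^d$, with $d\ge2$, $L$ a large power of two, and $V=L^d$ sites:

$$H(t)=-\sum_{\langle xy\rangle}J_{xy}(t)\,(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\Big[\tfrac12U_x(t)\,\hat n_x(\hat n_x-1)+\mu_x(t)\,\hat n_x\Big].\tag{1}$$

A protocol is a predetermined choice of real couplings with $|J_{xy}|\le J$ and $|U_x|,|\mu_x|\le U$. We set $\hbar=J=1$. Both signs are allowed, so every operation can be run backwards. The initial state has one atom on each site. The condensate fraction is $F=\sum_{x,y}G^{(1)}(x,y)/(NV)$, where $N$ is the mean atom number. With $C$ denoting constants independent of $L$, we prove three statements.

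**(A)** If $U$ may grow polynomially with $L$, there is a protocol of duration $T\le CL^{1/d}$ after which

$$|G^{(1)}(x,y)-1|\le CL^{-1/3}\ln L\quad\text{for all }x,y.$$

**(B)** For any $U$, a protocol that reaches a fixed $F>0$ has $T\ge L^{1/d}/(\ln L)^C$.

**(C)** If $U=J$, there is a protocol with $T\le L^{1-1/(64d)}$ and $F\to1$ as $L\to\infty$.

We call an error *negligible* if it can be made smaller than any prescribed inverse power of $L$. Our protocols contain polynomially many operations, so negligible errors in the state remain negligible in total and in $G^{(1)}$. We write $L^{o(1)}$ for a factor that is at most $C_\delta L^\delta$ for any chosen $\delta>0$.

Two operations follow directly from Eq. (1). With tunneling off, any *kick* $\exp[-i\chi\hat n(\hat n-1)/2-i\phi\hat n]$ takes at most a time $\pi/U$, because $\chi$ and $\phi$ are periodic. With interactions off, tunneling and kicks give any beam splitter between neighbors in a time $O(1)$. One such beam splitter is the *swap*, which exchanges the contents of two sites, whatever they are.

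We also need a number-selective *pulse*, similar to those used to synthesize cavity states [13]. On a bond $(x,y)$, the pulse $P_{ab}(\theta)$ with $|\theta|\le\pi$ rotates

$$|a,b\rangle\to\cos\theta\,|a,b\rangle+\sin\theta\,|a-1,b+1\rangle$$

and acts as the identity outside the plane of these two states. Suppose the bond holds at most $K$ atoms. Define $\Gamma=i(a_y^\dagger a_x-a_x^\dagger a_y)$ and

$$D=\tfrac12(\hat n_x-a)(\hat n_x-a+1)+\tfrac12(K+1)(\hat n_y-b)(\hat n_y-b-1).$$

The hop $|p,q\rangle\to|p-1,q+1\rangle$ changes $D$ by the integer $(K+1)(q-b)-(p-a)$. This integer vanishes only for $(p,q)=(a,b)$, and its modulus is below $Q=(K+1)^2$. Hence

$$\Gamma_{ab}=\frac1Q\sum_{j=0}^{Q-1}e^{2\pi ijD/Q}\,\Gamma\,e^{-2\pi ijD/Q}\tag{2}$$

retains only the wanted transition. We have $P_{ab}(\theta)=e^{-i\tau\Gamma_{ab}}$ with $\tau=\theta/\sqrt{a(b+1)}$. Each term of Eq. (2) is generated by tunneling between two kicks, and the norms of the terms sum to at most $K$.

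The Trotter formula with $M$ steps realizes the pulse with error $O(K^2/M)$ and keeps the tunneling on for a total time $|\tau|$. Polynomially large $M$ and $U$ make the error negligible and the kicks shorter in total than $|\tau|$. For $U=1$ we use instead Suzuki's formula of order $2k$. It has at most $C_kQM$ factors and error at most $C_k(K|\tau|)^{2k+1}/M^{2k}$ [14], and $k$ can be any constant. A pulse with negligible error therefore takes a time at most

$$\frac{2|\theta|}{\sqrt{a(b+1)}}\quad(U\text{ large}),\qquad K^4L^{o(1)}\quad(U=1).\tag{3}$$

The square root is the Bose enhancement on which (A) rests.

The protocol for (A) begins by forming wires. Divide the lattice into cubes of side $s$, a power of two within a factor of 2 of $L^{1/d}$. Cut each cube into slices perpendicular to the first axis, each holding $n=s^{d-1}$ atoms. Neighboring Fock states are merged, $|a,b\rangle\to|0,a+b\rangle$, by $a$ successive $\pi/2$ pulses. By Eq. (3) this takes at most

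$$\pi\sum_{i=1}^{a}\frac1{\sqrt{i(a+1-i)}}\le\pi\int_0^{a+1}\frac{du}{\sqrt{u(a+1-u)}}=\pi^2 .$$

Sweeps of such mergers along the $d-1$ transverse directions collect each slice on one site in a time $O(s)$. We call the content of this site a *parcel*. The parcels form unbroken wires along the first axis through the corners of the cubes, with exactly $n$ atoms on every wire site.

The basic step locks a *child* parcel, still in the Fock state $|n\rangle$, to a *parent* at distance $r$ along a wire:

$$|a\rangle|n\rangle\to\sum_{S=0}^{\Lambda}\varphi_S\,|a-S\rangle|n+S\rangle,\qquad \varphi_S=\sqrt{\frac2{\Lambda+2}}\,\sin\frac{\pi(S+1)}{\Lambda+2}.\tag{4}$$

These are the amplitudes of the optimal phase state [15], and they satisfy $\sum_S\varphi_S\varphi_{S+1}=\cos[\pi/(\Lambda+2)]$. The parent number $a$ may be in any superposition of values between $n-(h-1)\Lambda$ and $n+\Lambda$. Here $h=d\log_2L$, and we will have $h\Lambda\ll n$. The sites between parent and child hold $n$ atoms each, before and after the step.

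To realize Eq. (4), number the sites from $0$ (parent) to $r$ (child). For each possible $a$, apply $P_{a-S,\,n+S}(\theta_S)$ on the bond $(0,1)$ for $S=0,\dots,\Lambda-1$ in turn, with $\cos^2\theta_S=\varphi_S^2/\sum_{S'\ge S}\varphi_{S'}^2$. Different values of $a$ lie in different number sectors of the bond and do not interfere. This places $S$ extra atoms on site 1 with amplitude $\varphi_S$. It uses $O(h\Lambda^2)$ pulses, each of duration $O(1/n)$.

The extra atoms must now reach site $r$ without leaving a record of $S$. For $1\le j\le\Lambda$ and $1\le i<r$, let $\Pi_{j,i}$ be the product of the pulses $P_{n+p,\,n+q}(\pi/2)$ on the bond $(i,i+1)$, where

- $p=j$ if $i=1$, and $p=1$ otherwise;
- $q$ runs over $0,\dots,\Lambda-1$ if $i=r-1$, and $q=0$ otherwise.

For $j=\Lambda,\Lambda-1,\dots,1$, apply $\Pi_{j,1},\dots,\Pi_{j,r-1}$ in this order. While $j>S$ no pulse acts on the state. For $j\le S$, the pass starts with $j$ extra atoms on site 1 and $S-j$ on site $r$, and it moves one atom from the former to the latter with amplitude $+1$. This yields Eq. (4).

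The passes can overlap in time. Execute $\Pi_{j,i}$ at step number $i+2(\Lambda-j)$. Simultaneous gates then act on disjoint bonds, and gates sharing a site keep their order, so the product is unchanged. There are at most $r+2\Lambda$ steps. Each lasts $O(1/n)$, except for $\Lambda$ steps that last $O(\Lambda/n)$. The whole locking step thus takes a time

$$O\big((r+h\Lambda^2)/n\big).\tag{5}$$

The phase is spread by doubling, starting from the parcel at the origin. In rounds with $r=L/2,L/4,\dots,s$, every locked parcel locks the parcel at distance $r$ along the first axis. The intervening parcels are still untouched, and different pairs use disjoint stretches of wire.

The wires are then turned into the second direction. In every cube, swaps move the parcel at $i\mathbf e_1$, measured from the corner, via $i\mathbf e_1+i\mathbf e_2$ to $i\mathbf e_2$. These paths are disjoint and the corners stay fixed, so this takes a time $O(s)$. The doubling is repeated along the second axis, and so on. Along the last axis it is continued down to $r=1$, which reaches every parcel. There are at most $h$ rounds, and their distances sum to less than $dL$.

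The parent-child relations form a tree of depth at most $h$, and the resulting state is

$$|\Psi\rangle=\sum_{\{S_v\}}\Big(\prod_{v\ne\rm root}\varphi_{S_v}\Big)\bigotimes_v\Big|\,n+S_v-\sum_{v'\text{ child of }v}S_{v'}\Big\rangle,\qquad S_{\rm root}=0.\tag{6}$$

Different sets $\{S_v\}$ give orthogonal states, since $S_v$ is the total excess in the subtree of $v$. Let $b_v$ annihilate an atom in parcel $v$. The operator $b_u^\dagger b_v$ changes $S$ by $\pm1$ on each of the at most $2h$ edges between $u$ and $v$, and on no other edge. Its matrix elements are at least $n-h\Lambda$, and all amplitudes are positive. Therefore

$$n+\Lambda\ \ge\ \langle b_u^\dagger b_v\rangle\ \ge\ (n-h\Lambda)\cos^{2h}\frac{\pi}{\Lambda+2}\ \ge\ n\Big(1-\frac{h\Lambda}{n}-\frac{\pi^2h}{\Lambda^2}\Big).\tag{7}$$

Finally, sweeps of beam splitters spread each parcel uniformly over its slice, now perpendicular to the last axis, in a time $O(s)$. For $x$ in slice $u$ and $y$ in slice $v$ we obtain $G^{(1)}(x,y)=\langle b_u^\dagger b_v\rangle/n$. Choose $\Lambda=\lceil n^{1/3}\rceil$. The relative error in Eq. (7) is then $O(hn^{-2/3})$, which is $O(L^{-1/3}\ln L)$ because $n\ge L^{1/2}/C$. By Eq. (5), the total time is

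$$T=O\big(s+L/s^{d-1}\big)=O(L^{1/d}).\tag{8}$$

This proves (A).

For the lower bound we use Result 2 of Ref. [11]. It holds for bounded tunneling, arbitrary on-site terms, and arbitrary time dependence. The initial state must obey $\mathrm{tr}(\rho\,\hat n_x^j)\le(Cj)^j$ for all $x$ and $j\ge1$. Let $O$ be an operator of norm 1 on one site, and let $O_R(t)$ be its Heisenberg evolution under only those terms of $H$ within distance $R$. Then, for $R\ge t^d\,\mathrm{polylog}\,t$,

$$\|[O(t)-O_R(t)]\rho\|_1\le\exp\big[-C^{-1}(R/t^d)^{1/d}\big].\tag{9}$$

We may assume $2\le T\le L$, padding a shorter protocol with idle time. Apply Eq. (9) to $a_x/\sqrt V$ restricted to occupations at most $V$, a restriction that has no effect on our state. If $|x-y|>2R$, the two truncated operators act on disjoint regions. Each changes the atom number in its region, so their correlation vanishes in a product of number-diagonal states. With $R=T^d(\ln L)^C$ and $C$ large, Eq. (9) then gives $|G^{(1)}(x,y)|\le1/V$. For the remaining pairs, $|G^{(1)}(x,y)|\le\langle\hat n_x+\hat n_y\rangle/2$. Summing over all pairs,

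$$F\le\frac{(4R+1)^d+1}{V}.$$

A fixed $F>0$ thus requires $R$ of order $L$, which proves (B).

Statement (A) uses interactions much stronger than the tunneling. To prove (C) we need a fast channel that works with $U=1$, and some logic to operate it.

The logic is supplied by the following fact. On a fixed number of sites holding at most $K$ atoms, any *rotation* is a product of polynomially many pulses in $K$, with swaps to make sites adjacent. By a rotation we mean a real orthogonal map of determinant 1 in each number sector. This includes any number-conserving permutation of configurations, up to signs.

To see this, let $Z$ be the product of the pulses $P_{aq}(\pi)$, $q_0\le q\le K-a$, on $x$ and a third site $z$. It is diagonal, and it gives $\hat n_x=a$ and $\hat n_x=a-1$ opposite signs exactly when $\hat n_z=q_0$. Hence $P_{ab}(\theta/2)\,Z\,P_{ab}(-\theta/2)\,Z$ on $(x,y)$ equals $P_{ab}(\theta)$ if $\hat n_z=q_0$, and the identity otherwise. This is the standard construction of a controlled gate [16]. Iterating it over the other sites rotates just two configurations that differ by one hop. Any two configurations in a sector are at most $K$ hops apart, so conjugation gives a plane rotation between any two. Every rotation is a product of polynomially many plane rotations.

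Now let $\lambda$ be the largest power of two not exceeding $L^{1/(62d)}$, and take cubes of side $s=\lambda^{12}$. Merge all atoms of each cube, one at a time. By Eq. (3) this takes a time $s^{5d}L^{o(1)}$. Within a time of the same order, split off $O(s\lambda^{11})=o(s^d)$ auxiliary atoms in Fock states. One parcel of $n=s^d[1-o(1)]$ atoms remains at each corner.

We lock these parcels on the doubling tree, using only rounds with $r\ge s$ and taking $\Lambda=\lceil\ln L\rceil$. Emission, release, and absorption of the extra atoms proceed as before, except that the intermediate sites are now empty and the $\Lambda$ passes are run one after another. In each pass we must move $\xi\in\{0,1\}$ atoms coherently from a site $x$ near the parent to an empty site $y$ near the child.

For this purpose the auxiliary atoms are arranged in a few rows along the cube edges of the current direction, with a *station* every $\lambda$ sites. A station has a spare atom, some empty sites, and two bits. A bit is one atom in one of two sites, and it is initially 0. Suppose that a unitary $W$ copies the first bit of the first station to the first bits of all the others. Suppose that $W'$ does the same for the second bits, starting from the last station. Both may leave their own auxiliary atoms in any state. The transfer then consists of three steps.

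1. Set the first bit of the first station to $\xi$ and apply $W$.
2. Let every station whose bit is 1 pass one atom to the next. This takes a conditional rotation onto an empty site, $O(\lambda)$ swaps along an empty row, and another conditional rotation. The first station sends the atom in $x$, the last stores its arrival in $y$, and the others only replace their spare. Then apply $W^{-1}$.
3. Apart from $y$, the only record of $\xi$ is now the bit set in step 1. Set the second bit of the last station from $y$ and apply $W'$. Reset the record conditionally on the received bit. Then undo $W'$ and the setting of the second bit.

This is Bennett's method of uncomputation [17]. For either value of $\xi$, all auxiliary atoms return to their initial state, so superpositions are preserved.

It remains to copy a bit $\xi$ across one link between stations in a time $L^{o(1)}$. Put $m=\lambda^{11}$ and $A=\lceil\ln L\rceil$. The link consists of a row of $\lambda$ sites, a store, an empty input port, and a local oscillator. Take coherent states with amplitude $\sqrt{2m}$ on the first site of the row, $\sqrt m$ on the other sites and on the oscillator, and $2A$ in the store. Their projection onto the mean total number $N'=(\lambda+2)m+4A^2$ is prepared from one Fock state by beam splitters. The projection has probability at least $1/(C\sqrt{N'})$, and all operations conserve the atom number. It therefore suffices to show that the link fails with negligible probability for the coherent states.

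If $\xi=1$, a conditional rotation moves the contents of the store to the port. A balanced beam splitter between the port and the first site then leaves the amplitude $\sqrt m+\sqrt2A\xi$ on that site. We carry this displacement along the row by Josephson plasma oscillations [18].

On one bond, choose the tunneling $J'=\pm1$, the interaction $g'/m$, and for the moment the potential $J'-g'$. Write $a=\sqrt m+c$ on both sites. The terms linear in $c$ cancel. Up to a constant, the quadratic terms are

$$H_2=g'X_+^2+(g'+J')X_-^2+J'Y_-^2,\tag{10}$$

where $(X_\pm+iY_\pm)/\sqrt2=(c_x\pm c_y)/\sqrt2$. The remaining terms, on each site, are

$$\frac{g'}{\sqrt m}\,(c^{\dagger2}c+c^\dagger c^2)+\frac{g'}{2m}\,c^{\dagger2}c^2.\tag{11}$$

First take $(g',J')=(g,1)$ with $g=\lambda^2$, for half a period of the antisymmetric mode, $\tau_1=\pi/(2\sqrt{g+1})$. Then take $(g',J')=(-\gamma,-1)$ for a full period, $\tau_2=\pi/\sqrt{\gamma+1}$. Choose $\gamma$ such that $\gamma\tau_2=g\tau_1$, which gives $\gamma\simeq g/4$. Under $H_2$ the antisymmetric mode changes sign, and the two shears of the symmetric mode cancel. Thus $c_x$ and $c_y$ are exchanged exactly, in a time $O(1/\lambda)$.

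The part $-g'(\hat n_x+\hat n_y)$ of the potential commutes with the Hamiltonian and cancels between the two stages. It can be omitted, so all couplings obey $U=1$. Successive exchanges along the row take a total time $O(1)$.

We treat the terms (11) in the interaction picture of $H_2$, measuring the modes from their initial coherent amplitudes. Every completed exchange only permutes the modes. During an exchange, Eq. (10) makes each $c$ a linear combination of two initial modes and their adjoints, with coefficients $O(\lambda)$, plus a constant $O(\lambda A)$. At each time the perturbation is therefore a polynomial of degree at most 4 in two modes, with coefficients bounded by

$$\epsilon=C\Big[\frac{\lambda^2(\lambda A)^3}{\sqrt m}+\frac{\lambda^2(\lambda A)^4}{m}\Big]=O(A^4\lambda^{-1/2}).$$

The Dyson series up to order $k$ creates at most $4k$ quanta. Its remainder is a time integral of the full unitary evolution applied to $k+1$ perturbations acting on the vacuum, so it has norm at most $C_k\epsilon^{k+1}$. Since $\lambda$ is a power of $L$, this is negligible for a large constant $k$. Up to this error, the final state differs from the ideal coherent state by at most $4k$ quanta.

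A balanced beam splitter now combines the last site with the oscillator, and its difference port has the ideal amplitude $A\xi$. For $\xi=0$ this port holds at most $4k$ atoms. For $\xi=1$ its number distribution is bounded by a Poisson distribution of mean $A^2$ times a polynomial of fixed degree. The count then lies between $A^2/2$ and $8A^2$, except with probability $e^{-A^2/C}$, which is negligible. The store likewise holds at most $8A^2$ atoms. A rotation sets the next bit if the count exceeds $A^2/2$. Both rotations of the link involve $K=O(\ln^2L)$ atoms, so the link takes a time $L^{o(1)}$.

Running the links in succession gives $W$ and $W'$ in a time $(r/\lambda)L^{o(1)}$. The tree thus produces the state (6), and the relative error in Eq. (7) is $O(1/\ln L)$. Beam splitters finally map each parcel to the uniform mode of its cube. With $B$ parcels,

$$F=\frac1{NB}\sum_{u,v}\langle b_u^\dagger b_v\rangle,\tag{12}$$

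wherever the auxiliary atoms are, and this tends to 1. The total time is

$$T\le(\lambda^{60d}+L/\lambda)\,L^{o(1)}\le L^{1-1/(64d)},$$

which proves (C).

The gas need not start in a pure state. Let each site independently hold $j$ atoms with probability $p_j$, decaying at least exponentially in $j$. This includes a normal gas without tunneling at any temperature. Let $\nu>0$ be the filling and $\sigma$ the entropy per site. Define $\nu_0$ by $\sigma_B(\nu_0)=\sigma$, where $\sigma_B(u)=(1+u)\ln(1+u)-u\ln u$ is the largest entropy of a mode with mean occupation $u$.

Entropy limits the condensate fraction, as in Ref. [19]. It is conserved and subadditive, and the uniform mode carries only $O(\ln V)$ of it. Concavity of $\sigma_B$ then gives $F\le1-\nu_0/\nu+o(1)$. We now show that any $f<1-\nu_0/\nu$ is reached in the times of (A) and (C), with constants depending on $p$ and $f$. It suffices to extract exact Fock states, which we do by reversible compression, as in algorithmic cooling [20].

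Choose $u$ with $\nu_0<u<\nu(1-f)$. Call a configuration $\mathbf c$ of $k$ sites *light* if its atom number $|\mathbf c|$ is at most $ku$. There are $e^{k\sigma_B(u)+o(k)}$ light configurations. By the law of large numbers, a set of at most $e^{k\sigma+o(k)}$ typical configurations, all with $|\mathbf c|\le k\nu+o(k)$, has probability $1-o(1)$. For a large fixed $k$, each typical configuration that is not light can therefore be paired with its own light atypical one. Let $\mathbf c\to\bar{\mathbf c}$ exchange the partners and fix all other configurations. The mean of $|\mathbf c|-|\bar{\mathbf c}|$ is at least $k(\nu-u)-o(k)$, which exceeds $kf\nu$.

Divide the lattice into segments of $w\approx L^\delta$ sites along the second axis, with $w$ a power of two. In each segment, reserve one reservoir site and two further sites, and group the rest into blocks of $k$. For each block in turn, apply

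$$(N_r,\mathbf c)\to(N_r+|\mathbf c|-|\bar{\mathbf c}|,\ \bar{\mathbf c})$$

if the new reservoir number is nonnegative, and do nothing otherwise. This is a permutation, and in either case the reservoir gains at least $|\mathbf c|-|\bar{\mathbf c}|$. These lower bounds are bounded independent variables.

Put $m_0=\lfloor f\nu w\rfloor$ and $q=\lfloor w^{1/3}\rfloor$. By Hoeffding's inequality, the reservoir ends with $N_r\ge m_0+q^2$, except with negligible probability. By the exponential tails, the two reserved occupations satisfy $e_1,e_2<q$ and the segment holds at most $2\nu w$ atoms, again except with negligible probability. On these configurations the map

$$(N_r,e_1,e_2)\to\big(m_0,\ e_1+qe_2,\ N_r-m_0-(q-1)e_2\big)$$

is injective and conserves the atom number, so it extends to a permutation. It leaves exactly $m_0$ atoms in the reservoir.

All these steps are rotations on a fixed number of sites. Their total time is at most a fixed power of $w$ times $L^{o(1)}$, which is below $s$ for small $\delta$. Both protocols now run on the extracted Fock states. Swaps move them past the other atoms, and merging supplies the empty sites needed in (C). Equations (7) and (12) give $F\ge f-o(1)$. The proof of (B) also carries over, with the occupation cutoff raised to $2\nu V$ at negligible error.

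These results concern what controlled dynamics permits. They do not conflict with the observations of Refs. [3,4], in which the gas relaxes on its own. The protocols require site-resolved control, and (A) assumes that the single-band model remains valid at large $U$. The exponent in (C) is not optimized and matters only asymptotically. The optimal exponent for $U=J$, which lies between $1/d$ and $1-1/(64d)$, is not determined here. In (C) the sound velocity at the mean density is of order $J$, yet $L/T$ diverges, because the gas builds thin regions in which sound is much faster.

In summary, we have shown that the shortest time in which a lattice Bose gas with bounded tunneling can acquire off-diagonal long-range order is $L^{1/d}$, up to logarithmic factors. Melting a Mott insulator can thus break the diffusive limit on the spreading of coherence, which answers the question raised in Ref. [4]. The order can also spread faster than any fixed velocity, even when all couplings are bounded.

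---

[1] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, Sov. Phys. JETP **75**, 387 (1992); Yu. Kagan and B. V. Svistunov, JETP **78**, 187 (1994).

[2] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956); C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[3] S. Ritter, A. Öttl, T. Donner, T. Bourdel, M. Köhl, and T. Esslinger, Phys. Rev. Lett. **98**, 090402 (2007).

[4] G. Martirosyan *et al.*, Nature **647**, 608 (2025).

[5] J.-C. Liang and B. Chen, arXiv:2605.11895; Y. Cao, L.-C. Zhao, and J. Liu, arXiv:2611.05775.

[6] S. Braun *et al.*, Proc. Natl. Acad. Sci. U.S.A. **112**, 3641 (2015); W. J. Eckner *et al.*, arXiv:2512.24374.

[7] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[8] A. Bärtschi and S. Eidenbenz, arXiv:2207.09998; P. Yuan and S. Zhang, arXiv:2505.15413; L. Piroli, G. Styliaris, and J. I. Cirac, arXiv:2403.07604.

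[9] J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[10] J. Eisert and D. Gross, Phys. Rev. Lett. **102**, 240501 (2009).

[11] T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. **15**, 2520 (2024).

[12] M. Kozuma *et al.*, Science **286**, 2309 (1999); S. Inouye *et al.*, Nature **402**, 641 (1999).

[13] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).

[14] M. Suzuki, J. Math. Phys. **32**, 400 (1991); A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[15] G. S. Summy and D. T. Pegg, Opt. Commun. **77**, 75 (1990).

[16] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[17] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[18] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[19] M. Olshanii and D. Weiss, Phys. Rev. Lett. **89**, 090404 (2002).

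[20] L. J. Schulman and U. V. Vazirani, in *Proceedings of the 31st ACM Symposium on Theory of Computing* (1999), p. 322; M. Popp, J.-J. García-Ripoll, K. G. Vollbrecht, and J. I. Cirac, Phys. Rev. A **74**, 013622 (2006).
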